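\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\lef}{\lambda^{\rm eff}}

\begin{document}

\begin{center}
{\Large\bf Analyticity and convergence to all orders\\[0.3cm]
of the non-perturbative expansion for $\tau$ decay}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
The non-perturbative expansion which Jones, Solovtsov and Solovtsova
applied to $\tau$ decay at third order is analysed at arbitrary order
$N$, for any polynomial $\beta$--function with non-negative
coefficients. We find the exact opening angle of the sector of the
$Q^2$--plane in which the running coupling is analytic. It follows that
ghost singularities are absent whenever $\max(-\beta/\lambda)\le 3/e$.
This constant is the best possible, and the condition covers the value
$1$ suggested by linear confinement. Assuming only a factorial bound on
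the coefficients of the Adler function, we then prove that the spacelike
and timelike couplings converge uniformly as $N\to\infty$, down to zero
momentum, and that $R_\tau$ converges with error $O(1/N)$. The limit is
given explicitly.
\end{abstract}

\newpage

The ratio $R_\tau$ of the hadronic and electronic widths of the $\tau$
lepton gives one of the most precise determinations of the QCD coupling
at low energy [1]. For massless quarks
$R_\tau=R_\tau^{(0)}(1+\Delta R_\tau)$, with
\begin{equation}\label{rtau}
\Delta R_\tau=2d_1\int_0^1dy\,(1-y)^2(1+2y)\,\lef_s(M_\tau^2y),
\qquad d_1=4 .
\end{equation}
The timelike coupling $\lef_s$ is related to the Adler function
$D\propto1+d_1\lef$ by
\begin{equation}\label{disp}
\lef(Q^2)=Q^2\int_0^\infty\frac{ds}{(s+Q^2)^2}\,\lef_s(s),
\qquad Q^2=-q^2 ,
\end{equation}
and Cauchy's theorem then turns Eq.~(\ref{rtau}) into
\begin{equation}\label{cont}
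\Delta R_\tau=\frac{d_1}{2\pi}\int_{-\pi}^{\pi}d\theta\,
(1+e^{i\theta})^3(1-e^{i\theta})\,\lef(M_\tau^2e^{i\theta}).
\end{equation}
Perturbation theory has two defects here. Its running coupling has
ghost singularities, which contradict Eq.~(\ref{disp}). In addition,
renormalons are expected to make its coefficients grow factorially [2],
so that the approximations have no limit.

Jones, Solovtsov and Solovtsova [3] dealt with the first defect by
means of the non-perturbative expansion of Refs.~[4,5] (see Ref.~[6]
for a review). Working to third order, they evaluated Eq.~(\ref{rtau})
directly, included the quark thresholds, and found that the two
couplings do not differ just by the standard $\pi^2$ terms. The method
relies on two properties: analyticity at each order, and the ``induced
convergence'' of successive orders. To our knowledge neither has been
proved at general order in QCD. Convergence proofs for order-dependent
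mappings of this kind [7] concern models in zero and one dimension
[8,9].

Later work has treated the two defects separately. Analytic
perturbation theory [10] and its refinements [11] satisfy
Eq.~(\ref{disp}), but retain the factorially growing coefficients.
Conformal mapping of the Borel plane gives convergent expansions under
conditions on the Borel transform [12], but these are built on the
singular perturbative coupling. The result closest to our convergence
theorem is that of Van Acoleyen and Verschelde [13], which is related to
an idea of Stevenson [14]. They showed in the large-$b_0$ limit that an
order-dependent renormalization scale makes the series converge to a
cut-off Borel integral. As for ghost-free solutions of the
renormalization group equation, there are criteria at low loop order
[15] and an algorithm for testing a given rational $\beta$--function
[16].

In this note we show that the expansion used in Ref.~[3] removes both
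defects at once, for any number of loops and with no assumption about
the singularities of the Borel transform. We know of no earlier
expansion of $R_\tau$ for which both properties have been proved.

The expansion parameter $a$ is defined by
\begin{equation}\label{map}
\lambda=\frac{\alpha_{\rm QCD}}{4\pi}=\frac1C\,\frac{a^2}{(1-a)^3},
\qquad C>0 .
\end{equation}
A formal series $F=\sum_{k\ge1}c_k\lambda^k$ is replaced at order $N$
by its Taylor polynomial in $a$,
\begin{equation}\label{trunc}
[F]_N=\sum_{n=2}^NF_na^n,\qquad
F_n=\sum_{1\le k\le n/2}\frac{c_k}{C^k}\binom{n+k-1}{3k-1}.
\end{equation}
We take $F$ to be the series for the Adler function, with $c_1=1$, so
that $\lef=[F]_N$. The perturbative $\beta$--function is
$-\lambda^2dZ/d\lambda$ with $Z=\sum_{k\ge1}b_{k-1}\lambda^k/k$, and at
order $N$ one replaces $Z$ by $[Z]_N$. Put $a=e^{-\xi}$ and
$L=\ln(Q^2/Q_0^2)$. Since $d\xi/d\ln\lambda=-h$, with $h$ as below, the
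evolution is given by
\begin{equation}\label{rg}
\frac{d\xi}{dL}=h^2S,\qquad -\frac{\beta}{\lambda}=hS,\qquad
h=\frac{1-a}{2+a},\qquad S=a\frac{d[Z]_N}{da}=\sum_{n=2}^Ns_na^n .
\end{equation}
For $N=3$ we have $\lef=a^2(1+3a)/C$ and $S=b_0a^2(2+9a)/C$, which
reproduce the formulae of Refs.~[3,5].

We assume that the $\beta$--function has any finite number of loops,
with $b_0>0$ and $b_k\ge0$. This holds in the $\overline{\rm MS}$
scheme through five loops for up to five flavours [17], and in
't~Hooft's scheme, where only $b_0$ and $b_1$ are present, for up to
eight. Define
\begin{equation}\label{w}
m_0=\sum_ns_n,\qquad m_1=\sum_nns_n,\qquad
w=3\pi\,\frac{3m_1+m_0}{m_0^2},\qquad
\gamma=\max_{0<a<1}\Bigl(-\frac\beta\lambda\Bigr).
\end{equation}
In Refs.~[4,5] the parameter $C$ is fixed by asking that
$-\beta/\lambda$ reach about 1 at large coupling, as for a linear quark
potential. In our notation this is $\gamma\simeq1$. We will prove three
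statements.

\medskip
{\bf (A)} {\it For $N\ge3$ the coupling $\lef$ is analytic in the
sector $|\arg Q^2|<w$. For $N\ge4$ it has a singularity on each edge of
this sector, so that it is analytic in the cut plane if and only if
$w\ge\pi$.}

\medskip
{\bf (B)} {\it One always has $w\ge3\pi/(e\gamma)$, and the constant
cannot be improved. For $\gamma<3/e=1.10\ldots$,
Eqs.~(\ref{rtau})--(\ref{cont}) hold at every order $N\ge3$.}

\medskip
{\bf (C)} {\it Suppose that $|c_k|\le KA^kk!$ for some $K$ and $A$. Fix
$0<\gamma<3/e$ and $\lambda(Q_0^2)=\lambda_0>0$, and let $C_N$ be the
value of $C$ which gives this $\gamma$ at order $N$. Then
$C_N/N^3=\kappa+O(1/N)$ with $\kappa>0$. As $N\to\infty$, $\lef$
converges uniformly in the cut plane, including both edges of the cut,
and $\lef_s$ converges uniformly for $s>0$. The error is $O(1/N)$ for
bounded $|Q^2|$ or $s$, and also in $R_\tau$. The limit is given by
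Eq.~(\ref{limit}) below.}

\medskip
To prove (A) we study the inverse function
\[
\ell(\xi)=\int_{\xi_0}^{\xi}\frac{d\xi'}{h^2S},
\]
where $\xi_0>0$ is the value of $\xi$ at $L=0$. It maps the positive
axis onto the whole real $L$--axis. The difficulty is that $S$ has
$N-2$ zeros besides $a=0$, whose positions are not known. We will
construct a curve which keeps the solution away from all of them.

Write $\xi=u+iv$ with $0<v<\pi$, and
\[
\rho=|a|,\quad r=|1-a|,\quad\psi=\arg(1-a),\quad\chi=-\arg(2+a),
\quad\nu=N+\tfrac12 .
\]
Then $\eta\equiv\arg h=\psi+\chi$ lies in $(0,\pi)$, and
$r\sin\psi=\rho\sin v$. For $u\ge0$ we have $0<\psi\le(\pi-v)/2$, with
equality at $u=0$, and $0<\chi\le v/2$.

The first step is to show that
\begin{equation}\label{pos}
\im\bigl(e^{\nu\xi}S\bigr)>0\quad\mbox{if $u\le0$, or if $u>0$ and }
B\equiv(\nu-2)v-\pi-3\psi\le0 .
\end{equation}
The polynomial $S$ is the truncation of the series $a^2(1-a)^{-3}E(a)$,
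where
\[
E(a)=\frac{2+a}{C(1-a)}\sum_{k\ge1}b_{k-1}\lambda^{k-1}
=\sum_{m\ge0}E_ma^m,\qquad E_m>0 .
\]
Define
\[
T_n^{(p)}=\sum_{j=0}^n\binom{j+p-1}{p-1}\rho^j
\sin\bigl(n+\tfrac12-j\bigr)v .
\]
Then
\begin{equation}\label{conv}
\im\bigl(e^{i\nu v}S\bigr)=\sum_{m=0}^{N-2}E_m\rho^{m+2}T^{(3)}_{N-2-m},
\qquad
T_n^{(p+1)}=\sum_{j=0}^n\rho^jT^{(p)}_{n-j}.
\end{equation}
As $T_0^{(3)}>0$, it is enough to prove $T^{(3)}_n\ge0$ for
$n\le N-2$. For $\rho\ge1$, summation by parts with Fej\'er's identity
\[
\sum_{j=0}^n\sin\bigl(j+\tfrac12\bigr)v
=\frac{\sin^2[(n+1)v/2]}{\sin(v/2)}
\]
gives $T_n^{(1)}\ge0$ for all $n$, and Eq.~(\ref{conv}) gives
$T_n^{(3)}\ge0$.

For $\rho<1$ put $\varphi_n=(n+\frac12)v$. The condition $B\le0$ implies
$\varphi_n\le\pi+3\psi$ for $n\le N-2$. If $\varphi_n\le\pi$, every term
of $T_n^{(p)}$ is non-negative. Otherwise we extend the sum to infinity
and subtract the tail, using Vandermonde's identity for its
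coefficients. This gives
\begin{equation}\label{tail}
T_n^{(p)}=\frac{\sin(\varphi_n-p\psi)}{r^p}
+\rho^{n+1}\sum_{j=1}^p\binom{n+p-j}{p-j}\frac{\sigma_j}{r^j},
\qquad\sigma_j=\sin\Bigl(\frac v2+j\psi\Bigr).
\end{equation}
Here $\sigma_1,\sigma_2\ge0$ and
$\sigma_1+\sigma_3=2\sigma_2\cos\psi\ge0$. Hence $T_n^{(2)}\ge0$
whenever $\varphi_n\le\pi+2\psi$, and by Eq.~(\ref{conv}) the same is
true of $T_n^{(3)}$.

In the remaining range $\pi+2\psi<\varphi_n\le\pi+3\psi$, the first term
of Eq.~(\ref{tail}) with $p=3$ is non-negative. The sum over $j$ is at
least $\sigma_1r^{-3}[\binom{n+2}{2}r^2-1]$. This is non-negative too,
because $r\ge1$ for $v\ge\pi/2$, while
$r\ge\sin v\ge2v/\pi>2/(n+\frac12)$ for $v\le\pi/2$. Thus
Eq.~(\ref{pos}) is proved.

In particular $S$ has no zeros in the half-strip $u\le0$, $0\le v<\pi$.
Expanding $1/(h^2S)$ about $a=1$, $\infty$ and $0$, we find
\begin{align}
\ell&=-\frac{9}{m_0\xi}+\frac w\pi\ln\xi+\mbox{regular terms},
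&&\xi\to0,\label{e0}\\
\ell&=\ell_\infty+\frac{e^{N\xi}}{Ns_N}\bigl[1+O(e^{u})\bigr],
&&u\to-\infty,\label{em}\\
\frac{d\ell}{d\xi}&=\frac{4}{s_2}\,e^{2\xi}\bigl[1+O(e^{-u})\bigr],
&&u\to+\infty,\label{ep}
\end{align}
where the omitted series have real coefficients. By Eq.~(\ref{e0}),
$\im\ell=w$ on the negative $\xi$--axis, and so $\im\ell_\infty=w$.

The second step is the construction of the curve, for $N\ge4$. Let
$\omega=\nu v-2\eta-\pi$ and consider
\begin{equation}\label{curve}
\frac{d\xi}{dt}=e^{-i\omega},\qquad t\ge0 .
\end{equation}
We start at a point with $u=-R$, $R$ large, and $\omega=0$. Such a point
exists because $\omega$ changes sign between $v=\pi/\nu$ and
$v=3\pi/\nu$. We claim that $0\le\omega\le\pi/3$ for all $t$. As long as
this holds,
\begin{equation}\label{vb}
\frac\pi\nu<v<\frac{10\pi}{3\nu}<\pi .
\end{equation}
Along the curve
\[
\frac{d\omega}{dt}=\im\Bigl[\Bigl(\nu-\frac{2h'}h\Bigr)e^{-i\omega}\Bigr],
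\qquad
\frac{h'}h=\frac a{1-a}+\frac a{2+a}=\frac{3a}{(1-a)(2+a)},
\]
where $h'=dh/d\xi$. Since $\im a<0$ we have $\im(h'/h)<0$, so
$d\omega/dt>0$ at $\omega=0$. The inequalities
$|1-a|^2\ge4\rho\sin^2(v/2)$ and $|2+a|^2\ge8\rho\cos^2(v/2)$ give
$2|h'/h|\le3/(\sqrt2\sin v)$. Therefore $d\omega/dt<0$ at
$\omega=\pi/3$, provided $\nu\sin v>\sqrt6$. In the range (\ref{vb}),
$\nu\sin v$ is bounded below by its values at the two ends. These
increase with $\nu$ and already exceed $2.8$ at $\nu=9/2$. The claim
follows, and the curve is a graph $v=V(u)$ over $-R\le u<\infty$.

We next show that $B<0$ on this curve for $u\ge0$. There
\[
\omega-B=2v+\psi-2\chi\ge v+\psi .
\]
At $u=0$ the right-hand side exceeds $\pi/2$, so $B<0$. At a first zero
of $B$ we would have $v+\psi\le\omega\le\pi/3$, hence
$\sin(v+\psi+\omega)\le2\sin\omega$, and
\begin{align*}
\frac{dB}{dt}&=-(\nu-2)\sin\omega
+\frac{3\sin\psi}{\sin v}\sin(v+\psi+\omega)\\
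&\le\frac{\sin\omega}{\sin v}
\Bigl[6\sin\psi-(\pi+3\psi)\frac{\sin v}v\Bigr]
\le\frac{\sin\omega}{\sin v}
\Bigl[6\sin\psi-\frac{3\sqrt3}{2\pi}(\pi+3\psi)\Bigr].
\end{align*}
The last bracket is increasing on $0\le\psi\le\pi/3$ and vanishes at
$\pi/3$. As $\psi<\pi/3$ we get $dB/dt<0$, which is impossible at a
first zero.

For fixed $u>0$ the derivative
$\partial\psi/\partial v=\frac12[(1-\rho^2)/r^2-1]$ decreases with $v$.
So $B$ is convex in $v$, and it equals $-\pi$ at $v=0$. Hence $B<0$
below the curve as well. By Eq.~(\ref{pos}), $S$ has no zeros in the
closure of the domain
\[
U_R=\{u>-R,\ 0<v<V(u)\},
\]
and $\ell$ is analytic in $U_R$ with $d\ell/d\xi\ne0$. On the curve
itself $\arg(e^{\nu\xi}/h^2)=\pi+\omega$, so that
\[
\frac{d\ell}{dt}=-\Bigl|\frac{e^{\nu\xi}}{h^2}\Bigr|\,
\frac1{e^{\nu\xi}S}.
\]
By Eq.~(\ref{pos}) this has a positive imaginary part. Together with
Eq.~(\ref{em}), this shows that $\im\ell\ge w-\epsilon_R$ on the left and
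upper sides of $U_R$, where $\epsilon_R\to0$ as $R\to\infty$.

We can now complete the proof of (A). Start from any real $L_0$ and
integrate Eq.~(\ref{rg}) along $L=L_0+i\theta$, $\theta\ge0$. The
solution enters $U_R$ and satisfies $\ell(\xi)=L$. For
$0<\theta<w-\epsilon_R$ it cannot meet the boundary, where $\im\ell=0$
or $\im\ell\ge w-\epsilon_R$. Nor can it approach $\xi=0$ or
$u=+\infty$, where $\ell$ is infinite. Letting $R\to\infty$, we see that
it exists for $0\le\theta<w$. It is a continuous local inverse of
$\ell$, hence analytic in $L$, and reflection extends it to
$|\im L|<w$.

To locate a singularity, note that $\im\ell>0$ throughout $U_R$ for
large $R$, by the minimum principle. Indeed, the lower limit of
$\im\ell$ at $\xi=0$ is non-negative by Eq.~(\ref{e0}). For large $u$ we
have $\eta\to0$, so $V<\pi/3$, and Eq.~(\ref{ep}) gives
$\im\ell=(2/s_2)e^{2u}[\sin2v+O(ve^{-u})]>0$.

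Now take $\xi_j=-j+3\pi i/(2N)$ with $j$ large. By Eq.~(\ref{em}),
$\im\ell(\xi_j)<w$. Since $\eta\to\pi$ as $u\to-\infty$, we can choose
$R$ so that $\xi_j\in U_R$ and $\im\ell(\xi_j)<w-\epsilon_R$. Integrate
Eq.~(\ref{rg}) from $\xi_j$ in the direction of decreasing $\im L$. The
solution must leave $U_R$ by the time $\im L=0$, and it can do so only
through the positive axis. Thus $\xi_j$ is the value of the physical
solution at $L=\ell(\xi_j)$. As $j\to\infty$ these points tend to
$\ell_\infty$, while $|a|\to\infty$. The polynomial $\lef$ is therefore
unbounded near $L=\ell_\infty$, and likewise near the complex conjugate
point.

For $N=3$ no curve is needed, because $S$ has no zeros in $0<v<\pi$. On
$v=\pi$, elementary integration gives $\im\ell=w=312\pi C/(121b_0)$ for
$a<-2/9$ and $\im\ell=24\pi C/b_0>w$ for $-2/9<a<0$, while $\ell$ is
infinite at $a=-2/9$. The continuation argument applies with the whole
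strip in place of $U_R$. This proves (A).

If only $b_0$ is kept, the sums in Eq.~(\ref{w}) are
\begin{equation}\label{m01}
m_0=\frac{b_0}{C}\,\frac{(N^3-N)(3N+2)}{24},\qquad
m_1=\frac{b_0}{C}\,\frac{(N^3-N)(12N^2+15N+2)}{120},
\end{equation}
and the condition $w\ge\pi$ becomes
\begin{equation}\label{cstar}
C\ge\frac{5b_0}{288}\,(N^3-N)\,\frac{(3N+2)^2}{(3N+1)(3N+4)}.
\end{equation}
For $N=3$ and three flavours the right-hand side is $3.49$. The value
$C=4.1$ used in Ref.~[3] satisfies the condition, with $w=1.17\pi$.

We turn to (B). Let $0<\xi\le1$ and $y=1-e^{-\xi}$. Then
$y\ge\xi e^{-\xi/2}$ and $y\ge\xi/2$, so
\[
3h=\frac y{1-y/3}\ge ye^{y/3}\ge\xi e^{-\xi/3}.
\]
Jensen's inequality gives $S\ge m_0e^{-\mu\xi}$ with $\mu=m_1/m_0\ge2$.
Choosing $\xi=1/(\mu+\frac13)$ we obtain
\begin{equation}\label{jensen}
\gamma\ge\frac{m_0}{3e(\mu+\frac13)}=\frac{3\pi}{ew}.
\end{equation}
To see that the constant is optimal, take $N=2k$ and let $b_{k-1}$
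dominate the other coefficients, so that $S$ approaches $s_Na^N$. Since
$h\le\xi/3$ for $\xi>0$, the product $\gamma w$ then approaches a value
no larger than $(3\pi/e)[1+1/(3N)]$. By (A), every $\gamma>3/e$
therefore admits examples with a ghost singularity.

Now let $\gamma<3/e$, put $w_0=3\pi/(e\gamma)>\pi$, and introduce
\[
x=N\xi .
\]
By Eq.~(\ref{vb}), or by $|v|<\pi$ if $N=3$, we have $|\im x|<10\pi/3$
in the strip $|\im L|<w_0$. Cauchy's estimate for a function with
bounded imaginary part gives $|dx/dL|\le K_0=20\pi/[3(w_0-\pi)]$ for
$|\im L|\le\pi$. Hence
\begin{equation}\label{apriori}
|x(L)-x(\re L)|\le\pi K_0,\qquad|\im L|\le\pi ,
\end{equation}
{\it uniformly in $N$}. Since $x>0$ for real $L$, the whole cut plane is
mapped into the fixed half-strip
\[
\Sigma=\{\re x\ge-\pi K_0,\ |\im x|\le10\pi/3\}.
\]
In particular $\lef$ is bounded there. Define
\begin{equation}\label{ls}
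\lef_s(s)=\frac1{2\pi}\int_{-\pi}^\pi d\theta\,\lef(se^{i\theta}),
\end{equation}
and let $\Pi(L)$ be a primitive of $\lef$ with respect to $L$. It grows
at most linearly, and
$\lef_s=[\Pi(L+i\pi)-\Pi(L-i\pi)]/(2\pi i)$. Integrating
$\Pi(L')/[4\sinh^2\frac12(L'-L)]$ around the strip $|\im L'|\le\pi$
gives Eq.~(\ref{disp}). The equality of Eqs.~(\ref{rtau}) and
(\ref{cont}) follows, and (B) is proved.

To prove (C), let $C=\kappa_NN^3$ and suppose for the moment that
$\kappa_N=\kappa+O(1/N)$ with $\kappa>0$. For $n\ge2k$ the numerator of
the binomial coefficient in Eq.~(\ref{trunc}) is
$n\prod_{j=1}^{k-1}(n^2-j^2)\prod_{j=k}^{2k-1}(n-j)$, and for $n<2k$ the
coefficient vanishes. In both cases
\begin{equation}\label{bin}
0\le\frac{n^{3k-1}}{(3k-1)!}-\binom{n+k-1}{3k-1}
\le\frac{2k^2n^{3k-2}}{(3k-1)!}.
\end{equation}
The denominator $(3k-1)!$ outweighs the factorial growth of $c_k$. The
function
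\begin{equation}\label{p}
p_F(t)=\sum_{k\ge1}\frac{c_k}{\kappa^k}\,\frac{t^{3k-1}}{(3k-1)!}
\end{equation}
is therefore entire, and Eq.~(\ref{bin}) gives, uniformly in $n\le N$,
\begin{equation}\label{Fn}
NF_n=p_F(n/N)+O(1/N),\qquad|F_n|\le{\rm const}\cdot n^2/N^3 .
\end{equation}
Thus $[F]_N=\sum_nF_ne^{-xn/N}$ is a Riemann sum. The total variation of
$p_F(t)e^{-xt}$ on $0\le t\le1$ is bounded for $x\in\Sigma$, and the
same reasoning applies to $Z$. Uniformly in $\Sigma$ we obtain
\begin{align}
[F]_N&=\int_0^1dt\,p_F(t)e^{-xt}+O(1/N),\label{riem}\\
\frac SN&=G(x)+O(1/N),\qquad G(x)=\int_0^1dt\,t\,p_Z(t)e^{-xt}.
\label{G}
\end{align}

We can now justify the supposition about $\kappa_N$. On bounded sets of
$x$ we have $Nh=(x/3)[1+O(1/N)]$, so that $hS=xG(x)/3+O(1/N)$. For large
real $x$, the bounds $h\le\xi/3$ and $s_n\le{\rm const}\cdot n^3/N^3$
give $hS\le{\rm const}/x^3$, uniformly in $N$. Hence the maximum of $hS$
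at $C=\kappa N^3$ differs by $O(1/N)$ from $\max_{x>0}xG(x)/3$, locally
uniformly in $\kappa$. Both maxima are continuous in $\kappa$ and fall
from $\infty$ to $0$. Both are reduced by at least a factor $c$ when
$\kappa$ is multiplied by $c>1$. It follows that $C_N$ is unique and that
$C_N/N^3=\kappa+O(1/N)$, where $\kappa$ is the unique solution of
\begin{equation}\label{kappa}
\max_{x>0}\,\tfrac13xG(x)=\gamma .
\end{equation}

It remains to control the evolution. On bounded subsets of $\Sigma$ the
solution $x_N(L)$ at order $N$ obeys
\begin{equation}\label{flow}
\frac{dx_N}{dL}=\frac{x_N^2}9\bigl[G(x_N)+O(1/N)\bigr],\qquad
x_N(0)=(\kappa\lambda_0)^{-1/3}+O(1/N).
\end{equation}
Let $x(L)$ be the real solution of these equations without the error
terms. It exists for all real $L$ and increases from $0$ to $\infty$.

Fix $L_1$. As $G>0$ on the real axis, separation of variables shows that
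$x_N(L)=x(L')$ for real $L\le L_1$, with $L'-L=O((1+|L|)/N)$. In this
range $dx/dL=O((1+|L|)^{-2})$, so $x_N(L)-x(L)=O(1/N)$ uniformly. The
functions $x_N$ have bounded imaginary parts in $|\im L|<w_0$. By
Vitali's theorem they converge there to an analytic continuation of
$x(L)$, which satisfies the same limiting equation.

For $\re L\le L_1$ and $|\im L|\le\pi$, Eq.~(\ref{apriori}) confines
$x_N$ and $x$ to a fixed bounded part of $\Sigma$. Gronwall's inequality,
applied to Eq.~(\ref{flow}) along vertical segments, extends the
estimate $x_N-x=O(1/N)$ to this region. With Eq.~(\ref{riem}) this
proves that $\lef$ converges with error $O(1/N)$ for bounded $|Q^2|$.

For $\re L\ge L_1$ we have $\re x_N\ge x_N(L_1)-\pi K_0$, and
Eq.~(\ref{Fn}) gives $|\lef|\le{\rm const}\cdot(\re x_N)^{-3}$ when this
lower bound is positive. Choosing $L_1$ large makes $\lef$ uniformly
small there for all large $N$. The convergence is therefore uniform in
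the entire cut plane. The statements about $\lef_s$ and $R_\tau$ follow
from Eqs.~(\ref{ls}) and (\ref{rtau}).

Finally, integrating Eqs.~(\ref{riem}) and (\ref{G}) term by term, we
find the limit
\begin{equation}\label{limit}
\lef=\sum_{k\ge1}c_k\lambda^kP(3k,x),\qquad
\frac{d\lambda}{dL}=-\sum_{k\ge1}b_{k-1}\lambda^{k+1}P(3k+1,x),
\end{equation}
where
\[
\lambda=\frac1{\kappa x^3},\qquad
P(n,x)=1-e^{-x}\sum_{j=0}^{n-1}\frac{x^j}{j!}.
\]
This completes the proof of (C). The same proof works if $k!$ in the
hypothesis is replaced by $(k!)^\sigma$ with any $\sigma<3$.

The limit (\ref{limit}) is a Borel--Mittag-Leffler integral of order
three with a cut-off, an analogue of the cut-off Borel integral of
Ref.~[13]. By Watson's lemma it has the perturbative series as its
asymptotic expansion. By uniform convergence it also obeys
Eq.~(\ref{disp}). Its $k$th term is bounded throughout the cut plane by
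${\rm const}\cdot|c_k|\kappa^{-k}/(3k)!$.

As a check, keep only $b_0=9$ and take $\gamma=1$. Then
Eq.~(\ref{kappa}) reads $\kappa=b_0\max_xP(4,x)/x^3\simeq0.18$, the
maximum being near $x=1.3$. With the combination $N^3-N$ suggested by
Eq.~(\ref{m01}), this gives $C_3\simeq4.2$, close to the value $4.1$ of
Ref.~[3].

The cubic growth of $C_N$ is forced. Since $m_1\le Nm_0$, and since
higher loops only increase $m_0$, statement (A) and Eq.~(\ref{m01}) show
that analyticity requires $C_N>b_0(N^3-N)/72$ for $N\ge4$. On the other
hand, if $C_N/N^3\to\infty$, Eq.~(\ref{bin}) shows that $\lef$ tends to
zero on the whole spacelike axis.

Quark thresholds can be included in the $s$--channel as in Ref.~[3]. The
integral (\ref{rtau}) is then split into finitely many intervals, each
with its own number of flavours $f$ and its own CKM factor. Because the
convergence of $\lef_s$ is uniform down to $s=0$, each piece converges
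with error $O(1/N)$, and so does $R_\tau$. It is sufficient that, for
each $f$, the parameters $\gamma^{(f)}$ and $\lambda_0^{(f)}$ approach
limits in the ranges allowed in (C) with error $O(1/N)$. We have not
examined whether the particular matching of derivatives used in Ref.~[3]
has this property.

The relation between the two couplings also becomes explicit. As
$w_0>\pi$, the integrand of Eq.~(\ref{ls}) may be expanded in $\theta$,
and
\begin{equation}\label{pi2}
\lef_s=\sum_{j\ge0}\frac{(-\pi^2)^j}{(2j+1)!}\,
\frac{d^{2j}\lef}{dL^{2j}}
\end{equation}
converges for every $s>0$, both at finite order and in the limit. The
standard $\pi^2$ terms [18] result if every factor $P$ in
Eq.~(\ref{limit}) is replaced by 1. The departure from those terms noted
in Ref.~[3] is thus described to all orders by the factors $P$.

These factors also show what the method does not achieve. At fixed
$\lambda$ the limit still depends on the variational parameter:
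\[
\kappa\,\frac{\partial\lef}{\partial\kappa}=-\frac13\,p_F(1)\,e^{-x},
\qquad x\sim\Bigl(\frac{b_0}\kappa\ln\frac{Q^2}{\Lambda^2}\Bigr)^{1/3}.
\]
The factor $e^{-x}$ is smaller than every power of $\lambda$, but larger
than every power of $\Lambda^2/Q^2$. It does not have the form of a term
in the operator product expansion, and in this respect the couplings of
Ref.~[11] are closer to perturbation theory. Convergence therefore does
not identify the limit with the exact Adler function of QCD.

In summary, the third-order calculation of Ref.~[3] belongs to a
convergent sequence, in every member of which the physical-region and
contour forms of $R_\tau$ agree. The analytic properties follow from the
confinement condition $\gamma\simeq1$ itself, because $3>e$, and the
convergence needs only a factorial bound on the perturbative
coefficients. We have made no new fit to the data. A determination of the
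coupling from Eq.~(\ref{limit}) would have to count the dependence on
$\gamma$ among its uncertainties.

\vspace{0.8cm}
\noindent{\bf References}

\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item E. Braaten, S. Narison and A. Pich, Nucl. Phys. B373 (1992) 581.
\item M. Beneke, Phys. Rep. 317 (1999) 1.
\item H.F. Jones, I.L. Solovtsov and O.P. Solovtsova, Phys. Lett. B357
(1995) 441.
\item I.L. Solovtsov, Phys. Lett. B327 (1994) 335; B340 (1994) 245.
\item H.F. Jones and I.L. Solovtsov, Phys. Lett. B349 (1995) 519.
\item A.N. Sissakian and I.L. Solovtsov, Phys. Part. Nucl. 30 (1999) 461.
\item R. Seznec and J. Zinn-Justin, J. Math. Phys. 20 (1979) 1398.
\item I.R.C. Buckley, A. Duncan and H.F. Jones, Phys. Rev. D47 (1993)
2554; A. Duncan and H.F. Jones, Phys. Rev. D47 (1993) 2560.
\item R. Guida, K. Konishi and H. Suzuki, hep-th/9407027;
hep-th/9505084.
\item D.V. Shirkov and I.L. Solovtsov, Phys. Rev. Lett. 79 (1997) 1209;
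K.A. Milton, I.L. Solovtsov and O.P. Solovtsova, Phys. Lett. B415 (1997)
104; for a recent overview see I.A. Zemlyakov, I.L. Chuev and
A.V. Kotikov, arXiv:2608.05894.
\item G. Cveti\v c and H.E. Mart\'\i nez, arXiv:0912.2466; C. Ayala,
G. Cveti\v c, R. K\"ogerler and I. Kondrashuk, arXiv:1703.01321.
\item I. Caprini and J. Fischer, Phys. Rev. D60 (1999) 054014; D62 (2000)
054007.
\item K. Van Acoleyen and H. Verschelde, hep-ph/0307070.
\item P.M. Stevenson, Nucl. Phys. B231 (1984) 65.
\item E. Gardi, G. Grunberg and M. Karliner, JHEP 07 (1998) 007.
\item C. Contreras, G. Cveti\v c and O. Orellana, arXiv:2008.03818.
\item P.A. Baikov, K.G. Chetyrkin and J.H. K\"uhn, Phys. Rev. Lett. 118
(2017) 082002; F. Herzog, B. Ruijl, T. Ueda, J.A.M. Vermaseren and
A. Vogt, arXiv:1701.01404.
\item A.V. Radyushkin, JINR preprint E2-82-159 (1982); N.V. Krasnikov and
A.A. Pivovarov, Phys. Lett. B116 (1982) 168.
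\end{enumerate}

\end{document}
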